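\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Algebraic independence of Tate periods]{A sharp measure of algebraic independence for Tate periods in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Tate periods of pairwise non-isogenous elliptic curves over a global function field, together with the Tate parameters of independent rational points. We show that a polynomial of degree $d$ and height $h$ in $n$ of these quantities vanishes to order at most $Cd^nh+O_d(1)$. The factor $d^n$ is best possible. In particular, the periods and parameters that Voloch proved transcendental are $S$-numbers in Mahler's classification.
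\end{abstract}
\maketitle

\section{Introduction}

Mahler and Manin conjectured that a complex or $p$-adic number $q$ with $0<|q|<1$ is transcendental whenever $j(q)$ is algebraic. This was proved by Barr\'e-Sirieix, Diaz, Gramain and Philibert \cite{bdgp}. The analogue in positive characteristic is due to Voloch \cite{vo}. Let $K$ be a global function field of characteristic $p$ and let $E/K$ be an elliptic curve with split multiplicative reduction at a place $v$, so that
\[
E(K_v)=K_v^{\times}/q^{\Z}.
\]
We call $q$ the \emph{period} of $E$, and we call any preimage in $K_v^\times$ of a point a \emph{parameter} of that point. Voloch showed that the period, and each parameter of a non-torsion point of $E(K)$, is transcendental over $K$. Proofs for the period by means of automata were given by Thakur \cite{th} and by Allouche and Thakur \cite{at}.

These results do not say how small a polynomial can be at such numbers, and so they do not place the numbers in Mahler's classification (for which see \cite{bu}). We solve this problem for any number of curves and points at once. For a nonzero polynomial $P$ over $K$ and a place $w$, let $\ord_w(P)$ be the least order of a coefficient of $P$. The \emph{height} of $P$ is $h(P)=-\sum_w\deg(w)\ord_w(P)$, with degrees taken over $\F_p$.

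\begin{theorem}
Let $E_1,\dots,E_s$ be elliptic curves over $K$ with split multiplicative reduction at $v$, no two of them isogenous over $\overline K$. For each $i$, choose finitely many $\Z$-linearly independent points of $E_i(K)$ and one parameter of each. Let $\xi_1,\dots,\xi_n$ be any $n$ members of the list formed by the $s$ periods and these parameters.

Then there are a constant $C$ and a function $c$ such that
\begin{equation}\label{main}
\ord_v P(\xi_1,\dots,\xi_n)-\ord_v(P)\le Cd^n\,h(P)+c(d)
\end{equation}
for all $d\ge1$ and all nonzero $P\in K[X_1,\dots,X_n]$ of degree at most $d$.
\end{theorem}

Let $w_d$ be the supremum of the numbers $w$ for which the left side of \eqref{main} exceeds $w\,h(P)$ for polynomials $P$ of degree at most $d$ and arbitrarily large height. Since $P$ has $\binom{d+n}{n}$ coefficients, the box principle gives $w_d\gg d^n$. Theorem 1.1 therefore determines the order of magnitude:
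\[
w_d\asymp d^n\qquad(d\to\infty).
\]
For $n=1$ this says that every period, and every parameter of a non-torsion point, is an $S$-number. The theorem includes the algebraic independence of the $\xi_i$, but our concern is the measure. To our knowledge it is new for every $n$.

We deduce Theorem 1.1 from a statement in which no elliptic curve appears. Let $k$ be an algebraically closed field of characteristic $p$. For $f=\sum a_mz^m\in k((z))$, put
\[
\tau(f)=f(z(1+t))=\sum_{j\ge0}(\theta_jf)\,t^j,\qquad \theta_jf=\sum_m\binom mj a_mz^m .
\]
Thus $\theta_1$ is the operator $\theta=z\,d/dz$, and the $\theta_j$ are its divided powers. By Hensel's lemma, $\tau$ extends uniquely to a ring homomorphism $M\to M[[t]]$ with $\theta_0=\mathrm{id}$ for every separable algebraic extension $M$ of $k(z)$ or of $k((z))$. By uniqueness, these extensions are compatible with one another and commute with Galois conjugation. For $\xi\ne0$ we write
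\[
u(\xi)=\tau(\xi)/\xi\in 1+tM[[t]].
\]
The multiplicative group $1+tM[[t]]$ is a torsion-free $\Z_p$-module. Fix a separable closure of $k((z))$, let $K^s$ be the separable closure of $k(z)$ inside it, and let $G=\Gal(K^s/k(z))$ act on $K^s[[t]]$ coefficientwise. We use multi-index notation.

\begin{theorem}
Let $\xi_1,\dots,\xi_n\in k((z))^\times$ and put $u_i=u(\xi_i)$. Suppose that
\begin{itemize}
\item[(A)] the $u_i$ lie in $K^s[[t]]$, and their conjugates under $G$ generate a finitely generated $\Z_p$-module;
\item[(B)] for every nonzero $\lambda\in\Z^n$, the series $u^\lambda$ has infinitely many conjugates under $G$.
\end{itemize}
Then there are a constant $C$ and a function $c$ such that
\[
\ord_z P(z,\xi_1,\dots,\xi_n)\le Cd^nh+c(d)
\]
for all $d\ge 1$ and all nonzero $P\in k[z,X_1,\dots,X_n]$ with $\deg_zP\le h$ and $\deg_XP\le d$.
\end{theorem}

Hypothesis (B) cannot be replaced by algebraic independence. If $\beta=\sum_m p^{m!}\in\Z_p$, then $\xi=(1+z)^\beta$ satisfies (A). Truncating $\beta$ shows that $\xi$ is a Liouville series, so it is transcendental and the conclusion fails for $d=1$.

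Theorem 1.2 has the shape of Nesterenko's multiplicity estimate \cite{ne} for solutions of differential equations in characteristic zero. We take the outline of the proof from him: a subvariety is cut by a derivative of a polynomial of small degree that vanishes on it, and one inducts on the dimension. Binyamini \cite{bi} has given a treatment of that method by local multiplicities of cycles. We verify (A) for periods and parameters by Voloch's higher $p$-descent \cite{vo}. The closest earlier estimate that we know is Philibert's \cite{ph} for $P(q,j(q))$ in characteristic zero. It rests on the modular equation, which is not available for parameters of points or for several curves.

Nesterenko's argument needs only boundedly many derivatives, and this is what fails in characteristic $p$. There are subvarieties that are stable under the $\theta_j$ to arbitrarily high order, and derivatives of high order have coefficients in extensions of $k(z)$ of large degree. A norm from such an extension would destroy the exponent $n$. The new step is Lemma 4.1, where we show that the first nonvanishing derivative takes only logarithmically many distinct values as the $u_i$ run through their conjugates.

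Section 2 collects the facts from intersection theory that we use. In Section 3 we find the conjugates of $u(\xi)$ when $\xi$ is a period or a parameter. Lemma 4.1 is proved in Section 4, Theorem 1.2 in Section 5 and Theorem 1.1 in Section 6. Section 7 lists what remains open.

\section{Degrees and multiplicities on $\PP^1\times\PP^n$}

Let $\mathbb X=\PP^1\times\PP^n$ over $k$, with affine coordinates $z,X_1,\dots,X_n$, and let $H_1,H_2$ be the hyperplane classes of the two factors. Subvarieties are irreducible. For a cycle $Z$ of dimension $r$ put
\[
\eta(Z)=H_2^r\cdot Z,\qquad \delta(Z)=H_1H_2^{r-1}\cdot Z,
\]
with $\delta(Z)=0$ if $r=0$. Both numbers are nonnegative when $Z$ is effective. A subvariety is \emph{horizontal} if it dominates $\PP^1$, and \emph{vertical} otherwise. If $Z$ is horizontal, then $\delta(Z)\ge1$ is the degree of its generic fibre.

Let $Z$ be a horizontal subvariety of dimension $r$ that meets the affine chart, with function field $F=k(z,x_1,\dots,x_n)$. We say that an element $f$ of an algebraic extension of $F$ has \emph{size} $(h,d)$ if
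\[
w(f)\ge h\min(0,w(z))+d\min(0,w(x_1),\dots,w(x_n))
\]
for every real valuation $w$ trivial on $k$. Sizes add under multiplication. An element integral over $k[z]$ has size $(h,0)$ for some $h$.

An element $f\in F$ of size $(h,d)$ is a section of $\mathcal O(h,d)$ on the normalization $\widetilde Z$. If $f\ne0$, the divisor of this section pushes forward to an effective cycle $D(f)$ of class $(hH_1+dH_2)\cdot Z$. Hence
\begin{equation}\label{bez}
\delta(D(f))\le d\,\delta(Z),\qquad \eta(D(f))=d\,\eta(Z)+h\,\delta(Z).
\end{equation}

\begin{lemma}
For integers $h,d\ge1$, the elements of $F$ of size $(h,d)$ form a $k$-vector space of dimension at most $d^r\eta(Z)+rhd^{r-1}\delta(Z)+r$.
\end{lemma}

\begin{proof}
The bundle $\mathcal O(h,d)$ is ample and globally generated on $\widetilde Z$. Its complete linear system maps $\widetilde Z$ onto a nondegenerate $r$-dimensional variety in some $\PP^\ell$, of degree at most $(hH_1+dH_2)^r\cdot Z$. Such a variety has degree at least $\ell+1-r$.
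\end{proof}

Now fix units $\xi_1,\dots,\xi_n\in k[[z]]^\times$ and an integer $N\ge1$. Let $o\in\mathbb X$ be the point $(0,\xi_1(0),\dots,\xi_n(0))$, and let
\[
\mathfrak a=(z^N,\,X_1-\xi_1,\dots,X_n-\xi_n)\subset\mathcal O_{\mathbb X,o},
\]
where the $\xi_i$ are truncated modulo $z^N$. For a subvariety $Z$, let $e(Z)$ be the Samuel multiplicity of $\mathfrak a\mathcal O_{Z,o}$, with $e(Z)=0$ if $o\notin Z$. Extend $e$ linearly to cycles.

\begin{lemma}
(i) We have $e(\mathbb X)=N$.

\noindent (ii) If $Z$ is vertical, then $e(Z)\le\eta(Z)$.

\noindent (iii) Let $Z$ be horizontal with $o\in Z$, and let $f\in F^\times$ have size $(h,d)$. If $w(f)\ge w(\mathfrak a)$ for every discrete valuation $w$ of $F$ centred at $o$, then $e(Z)\le e(D(f))$.
\end{lemma}

\begin{proof}
The ideal $\mathfrak a$ is a complete intersection of colength $N$, which gives (i). On the fibre $z=0$ it becomes the maximal ideal, and the multiplicity of a point on a projective variety is at most the degree. This gives (ii).

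For (iii), let $R$ run through the local rings of $\widetilde Z$ at the points above $o$. Then $e(Z)=\sum_R e(\mathfrak a,R)$ by \cite[Example 4.3.6]{fu}. By the valuative criterion \cite[\S6.8]{hs}, $f$ is integral over $\mathfrak aR$. So \cite[Theorems 14.13 and 14.9]{ma} give
\[
e(\mathfrak a,R)=e(\mathfrak aR+fR,R)\le e(\mathfrak a,R/fR).
\]
The right sides sum to $e(D(f))$, by the associativity formula \cite[Theorem 14.7]{ma} and a second use of \cite[Example 4.3.6]{fu}.
\end{proof}

\section{Determination of the conjugates of $u(q)$ and $u(y)$}

Let $K$ and $v$ be as in Theorem 1.1. Take $k=\overline{\F}_p$ and choose a uniformizer $z\in K$ at $v$. Then $K_v\subset k((z))$, the extension $K/\F_p(z)$ is finite and separable, and $K^s$ is a separable closure of $K$. The group $G_K=\Gal(K^s/K)$ commutes with $\tau$, and $G_K\cap G$ is open in $G$.

Let $E/K$ have split multiplicative reduction at $v$, with period $q$. Then $E$ is ordinary, and $G_K$ acts on the $p$-power torsion of $E(\overline K)$ through a character $\chi:G_K\to\Z_p^\times$. The following lemma restates Voloch's descent in terms of $\tau$.

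\begin{lemma}
Let $y\in K_v^\times$ be a parameter of a point of $E(K)$. Then $u(q)$ and $u(y)$ lie in $K^s[[t]]$, and for every $\sigma\in G_K$ we have
\[
\sigma u(q)=u(q)^{\chi(\sigma)^2},\qquad \sigma u(y)\in u(y)^{\chi(\sigma)}\,u(q)^{\Z_p}.
\]
\end{lemma}

\begin{proof}
Let $T$ be a power of $p$. Let $\phi:E\to E'=E^{(T)}$ be the Frobenius isogeny and let $V$ be its dual, which is \'etale. The curve $E'$ has period $q^T$. On the uniformizations, $\phi$ is induced by $x\mapsto x^T$ and $V$ by the identity. Write $[x]$ for the point of $E'$ with parameter $x$. Then $\ker V$ is generated by $[q]$, and $G_K$ acts on it through $\chi$.

The uniformization of $E$ gives an isomorphism $\iota:\ker\phi\to\mu_T$. Since $\ker V$ is the Cartier dual of $\ker\phi$, the map $\iota$ is defined over $K^s$ and $\sigma\iota=\iota^{\chi(\sigma)}$. For $Q\in E'(K^s)$, the map $\iota$ makes $\phi^{-1}(Q)$ into a $\mu_T$-torsor. Let $\beta(Q)\in (K^s)^\times/(K^s)^{\times T}$ be its class. By functoriality,
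\begin{equation}\label{kum}
\sigma\beta(Q)=\beta(\sigma Q)^{\chi(\sigma)}.
\end{equation}

Take $Q=[y]$. As $V(Q)\in E(K)$, we have $Q\in E'(K^s)$ and $\sigma Q=[yq^b]$ for some integer $b$. Over $K_v$, the torsor $\phi^{-1}(Q)$ is given by $x^T=y$. Hence $y$ and $\beta(Q)$ agree up to a $T$-th power in the separable closure of $K_v$. Since $u(f^T)\equiv1\pmod{t^T}$ for every $f$, we obtain
\[
u(y)\equiv u(\beta(Q))\pmod{t^T}.
\]
As $T$ is arbitrary, $u(y)\in K^s[[t]]$. The same congruence holds for $yq^b$ and $\sigma Q$, so \eqref{kum} gives $\sigma u(y)\equiv u(yq^b)^{\chi(\sigma)}\pmod{t^T}$. Letting $T\to\infty$ and using the compactness of $\Z_p$ proves the formula for $u(y)$. The argument also applies to $y=q$, a parameter of the origin. In that case $b\equiv\chi(\sigma)-1\pmod T$, which gives the formula for $u(q)$.
\end{proof}

\section{A lemma about subvarieties through $o$}

In this section and the next we assume the hypotheses of Theorem 1.2. We may also assume that the $\xi_i$ are units. Indeed, dividing $\xi_i$ by a power of $z$ multiplies $u_i$ by a power of $1+t$, which preserves (A) and (B). The corresponding substitution in $P$ changes $h$ and the order of vanishing by $O(d)$, and this is absorbed by $c(d)$.

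We use the notation of Section 2. The letter $C$ denotes constants that depend only on $\xi_1,\dots,\xi_n$, and $c(\delta)$ denotes quantities that depend only on these and on $\delta$. Neither depends on $N$, and both may change from line to line.

\begin{lemma}
Let $Z$ be a horizontal subvariety through $o$ of dimension $r\le n$ and codimension $\kappa=n+1-r$. Write $\delta=\delta(Z)$ and $\eta=\eta(Z)$. Then there is an effective cycle $D$ of dimension $r-1$ with
\[
e(Z)\le e(D),\qquad \delta(D)\le C\delta^{1+1/\kappa},\qquad \eta(D)\le C\eta\,\delta^{1/\kappa}+c(\delta).
\]
\end{lemma}

We first record two consequences of (A). Let $\mathcal M$ be the $\Z_p$-module generated by the conjugates of the $u_i$. It is free, of rank $\varrho$ say. Let $K_\infty$ be the field generated over $k(z)$ by the coefficients of the elements of $\mathcal M$. It is Galois over $k(z)$, and we denote its group by $\mathcal G$.

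\begin{lemma}
(i) For each $m$, only finitely many subfields of $K_\infty$ have degree $m$ over $k(z)$.

\noindent (ii) Let $U$ be a finite tuple of series of the form $u^\mu$ with $\mu\in\Z^n$. For $j\ge 1$, let $\mathcal O_j$ be the $\mathcal G$-orbit of $U$ modulo $t^j$. Then all fibres of $\mathcal O_{j+1}\to\mathcal O_j$ have the same cardinality $b_j$, and $b_j\le B:=p^{n\varrho}$.
\end{lemma}

\begin{proof}[Proof of Lemma 4.2]
By compactness, the $p$-adic and $t$-adic topologies on $\mathcal M$ coincide. So $\mathcal G$ is a closed subgroup of $GL_\varrho(\Z_p)$. Such a group is topologically finitely generated \cite{ddms}, and therefore has finitely many open subgroups of each index. This proves (i).

In (ii), the fibres have equal cardinality because $\mathcal G$ acts transitively. The conjugates of $U$ lie in a homomorphic image $\mathcal N$ of $\mathcal M^n$. Let $\mathcal N_j$ be the submodule of tuples congruent to $1$ modulo $t^j$. Each fibre injects into $\mathcal N_j/\mathcal N_{j+1}$, which is killed by $p$ and generated by at most $n\varrho$ elements.
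\end{proof}

\begin{proof}[Proof of Lemma 4.1]
Let $F=k(z,x_1,\dots,x_n)$ be the function field of $Z$. The $x_i$ are nonzero because $o\in Z$. Embed $K_\infty$ in $\overline F$ over $k(z)$, and put
\[
L=F\cap K_\infty,\qquad m=[L:k(z)],\qquad \Gamma=\Gal(K_\infty/L).
\]
The fields $F$ and $K_\infty$ are linearly disjoint over $L$, so $\Gamma=\Gal(FK_\infty/F)$. The generic fibre of $Z$ has at least $m$ geometric components, so $m\le\delta$. By Lemma 4.2(i), there are finitely many possibilities for $L$ once $\delta$ is given. We call a finite set \emph{controlled} if it is chosen in terms of $L$ and $\delta$ alone.

\medskip
\noindent\emph{Step 1: a relation of small degree.}
Fix a controlled basis $\omega_1,\dots,\omega_m$ of $L$ over $k(z)$ whose members are integral over $k[z]$. They have size $(c_0,0)$ for some integer $c_0\le c(\delta)$. Put
\[
d_1=\big\lceil(2n\cdot n!\,\delta/m)^{1/\kappa}\big\rceil,\qquad h_1=\lceil d_1\eta/\delta\rceil+nc_0+n+1 .
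\]
Consider the polynomials in $X$ of degree at most $d_1$ whose coefficients have the form $\sum_i a_i\omega_i$, with $a_i\in k[z]$ of degree at most $h_1$. They form a $k$-vector space of dimension at least
\[
mh_1d_1^n/n!\ge 2nh_1d_1^{r-1}\delta>d_1^r\eta+r(h_1+c_0)d_1^{r-1}\delta+r .
\]
Their values at $x$ lie in $F$ and have size $(h_1+c_0,d_1)$. By Lemma 2.1, a nonzero one vanishes at $x$. We write this as
\begin{equation}\label{rel}
\sum_{\lambda\in\Lambda}f_\lambda x^\lambda=0,\qquad f_\lambda\in L^\times,
\end{equation}
where $\Lambda$ is a nonempty set of exponents of degree at most $d_1$.

\medskip
\noindent\emph{Step 2: shortening the relation.}
By (B), there is an integer $J$, depending only on $m$ and $d_1$, such that $u^\mu$ has more than $m$ conjugates modulo $t^J$ for every nonzero $\mu\in\Z^n\cap[-d_1,d_1]^n$. Let $\Delta$ be the set of all coefficients of $t^0,\dots,t^J$ in the series $gu^\mu-g'u^\mu$, for these $\mu$ and for $g,g'\in\mathcal G$. This set is finite and contains $0$. Fix a controlled basis of $L(\Delta)$ over $L$, and let $\Delta_L\subset L$ be the set of coordinates of the elements of $\Delta$ in this basis.

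Suppose that $\sum_\lambda \gamma_\lambda f_\lambda x^\lambda=0$, where the $\gamma_\lambda$ lie in $\Delta$ and some but not all of them are zero. By linear disjointness we may take coordinates. This gives a relation like \eqref{rel} with a smaller nonempty set $\Lambda$, in which each remaining $f_\lambda$ has been multiplied by an element of $\Delta_L$. We replace \eqref{rel} by it.

After at most $\binom{d_1+n}{n}$ such replacements we have
\begin{equation}\label{min}
\sum_{\lambda\in\Lambda}\gamma_\lambda f_\lambda x^\lambda\ne0\quad\text{if all $\gamma_\lambda\in\Delta$ and some but not all are zero.}
\end{equation}
Each $f_\lambda$ is still a combination of elements of a controlled subset of $L$, with coefficients in $k[z]$ of degree at most $h_1$. Since the $x_i$ are nonzero, $\Lambda$ has at least two elements.

\medskip
\noindent\emph{Step 3: the first nonvanishing derivative takes few values.}
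Fix $\lambda_0\in\Lambda$ and let $U=(u^{\lambda-\lambda_0})_{\lambda\in\Lambda}$. Define $\mathcal O_j$ and $b_j$ as in Lemma 4.2. Then $|\mathcal O_1|=1$ and $|\mathcal O_J|>m$. For $g\in\mathcal G$ put
\[
\Psi_g=\sum_{\lambda\in\Lambda}\tau(f_\lambda)\,g(u^{\lambda-\lambda_0})\,x^\lambda\ \in\ FK_\infty[[t]],
\]
and let $j(g)$ be its order in $t$. By \eqref{rel}, $j(g)\ge1$. These series have three properties.
\begin{itemize}
\item[(a)] For $\sigma\in\Gamma$ we have $\sigma\Psi_g=\Psi_{\sigma g}$, because $\tau(f_\lambda)\in L[[t]]$.
\item[(b)] The class of $\Psi_g$ modulo $t^i$ depends only on $gU$ modulo $t^i$.
\item[(c)] Let $i\le J$. If $gU$ and $g'U$ agree modulo $t^i$ but not modulo $t^{i+1}$, then $\Psi_g-\Psi_{g'}$ has order exactly $i$. Indeed, its coefficient of $t^i$ is a sum as in \eqref{min}, with $\gamma_{\lambda_0}=0$.
\end{itemize}

Suppose that $1\le i\le \min(J,j(g))$. By (a), $\Psi_{\sigma g}\equiv\Psi_g\equiv0\pmod{t^i}$ for all $\sigma\in\Gamma$. By (c), $\Gamma$ then fixes $gU$ modulo $t^i$, so $|\mathcal O_i|\le[\mathcal G:\Gamma]=m$. In particular $j(g)<J$ for every $g$. Choose $g_0$ for which $j_0=j(g_0)$ is largest. Then
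\begin{equation}\label{tree}
b_1b_2\cdots b_{j_0-1}=|\mathcal O_{j_0}|\le m.
\end{equation}

Let $s_g\ne0$ be the coefficient of $t^{j(g)}$ in $\Psi_g$, and let $S=\{s_g:g\in\mathcal G\}$. We count $S$ by comparing $gU$ with $g_0U$.

If they agree modulo $t^i$ but not modulo $t^{i+1}$, where $i<j_0$, then $j(g)=i$ by (c). By (b), such $g$ account for at most $b_i-1$ values of $s_g$. If they agree modulo $t^{j_0}$, then $j(g)=j_0$ by (b) and the maximality of $j_0$. Such $g$ account for at most $b_{j_0}$ values.

By \eqref{tree}, at most $\log_2m$ indices $i<j_0$ have $b_i>1$. Therefore
\begin{equation}\label{count}
b:=|S|\le B(1+\log_2m).
\end{equation}
By (a), the set $S$ is stable under $\Gamma$. Hence
\[
\Phi=\prod_{s\in S}s\ \in\ F^\times .
\]

\medskip
\noindent\emph{Step 4: the size of $\Phi$.}
The operators $\theta_i$ do not raise the degree of a polynomial in $z$. So each $s_g$ is a sum of terms $a\gamma x^\lambda$, where $a\in k[z]$ has degree at most $h_1$, $\lambda\in\Lambda$, and $\gamma$ lies in a controlled subset of $K_\infty$. Choose a nonzero $\rho\in k[z]$, depending only on that subset, such that all the $\rho\gamma$ are integral over $k[z]$. Then every $\rho s_g$ has size $(h_1+c(\delta),d_1)$. Thus $\rho^b\Phi$ has size $(bh_1+c(\delta),\,bd_1)$.

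\medskip
\noindent\emph{Step 5: the vanishing of $\Phi$ at $o$.}
Let $w$ be a discrete valuation of $F$ centred at $o$, scaled so that $w(z)=1$. Extend it to $FK_\infty$ and let $\Omega$ be the completion. The closure of $k(z)$ in $\Omega$ is $k((z))$, so we may regard the $\xi_i$ as elements of $\Omega$. Put $\nu=w(\mathfrak a)$. Then $w(x_i-\xi_i)\ge\nu$ for all $i$.

The field generated over $k(z)$ by the coefficients of the $u_i$ now has two embeddings in $\Omega$, one through $k((z))$ and one through $K_\infty$. Since $K_\infty/k(z)$ is normal, they differ by an element $g\in\mathcal G$. That is,
\begin{equation}\label{place}
\tau(\xi_i)=\xi_i\,g(u_i)\quad\text{in $\Omega[[t]]$, for all $i$.}
\end{equation}

Let $\widehat L=L\cdot k((z))\subset\Omega$, and consider
\[
\alpha=\sum_{\lambda\in\Lambda}f_\lambda\,\xi^{\lambda-\lambda_0}\in\widehat L .
\]
We have $w(f_\lambda)\ge-c(\delta)$ and $w(x^\lambda-\xi^\lambda)\ge\nu$. So \eqref{rel} gives $w(\alpha)\ge\nu-c(\delta)$.

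Let $T>J$ be a power of $p$. For $j<J$, the operator $\theta_j$ on $\widehat L$ is linear over the complete field $k((z^T))$, over which $\widehat L$ is finite. Hence it lowers valuations by at most a constant. As $\widehat L$ is one of the finitely many completions of $L$ above $z=0$, this constant is at most $c(\delta)$. Thus $w(\theta_{j(g)}\alpha)\ge\nu-c(\delta)$.

By \eqref{place}, $\xi^{\lambda_0}\tau(\alpha)$ is the expression defining $\Psi_g$ with $x$ replaced by $\xi$. Comparing coefficients of $t^{j(g)}$, and using the description of $s_g$ in Step 4, we find
\[
w\big(s_g-\xi^{\lambda_0}\theta_{j(g)}\alpha\big)\ge\nu-c(\delta).
\]
Therefore $w(\rho s_g)\ge\nu-c(\delta)$. The remaining factors $\rho s$ of $\rho^b\Phi$ have $w(\rho s)\ge0$ by Step 4. We conclude that there is an integer $c_1$ with $0\le c_1\le c(\delta)$, independent of $w$, such that $f=z^{c_1}\rho^b\Phi$ satisfies $w(f)\ge w(\mathfrak a)$.

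\medskip
\noindent\emph{Step 6: the cycle $D$.}
The element $f$ has size $(bh_1+c(\delta),bd_1)$. Take $D=D(f)$. Lemma 2.2(iii) gives $e(Z)\le e(D)$. Since $m\le\delta$ and $\kappa\le n$, it follows from \eqref{count} that
\[
bd_1\le C(1+\log_2m)(\delta/m)^{1/\kappa}\le C\delta^{1/\kappa}.
\]
Consequently $bh_1\delta\le C\eta\,\delta^{1/\kappa}+c(\delta)$. The bounds for $\delta(D)$ and $\eta(D)$ now follow from \eqref{bez}.
\end{proof}

\section{Proof of Theorem 1.2}

We claim that every effective cycle $Z$ of dimension $r\le n$ satisfies
\begin{equation}\label{ind}
e(Z)\le C\,\eta(Z)\max(1,\delta(Z))^{r/(n+1-r)}+c(\delta(Z)).
\end{equation}
By Lemma 2.2(ii), the vertical components contribute at most $\eta(Z)$ in total. This settles the case $r=0$, and we proceed by induction on $r$.

Counted with multiplicity, there are at most $\delta(Z)$ horizontal components. So it suffices to treat a horizontal subvariety $Z$ through $o$. Let $D$, $\delta$, $\eta$ and $\kappa$ be as in Lemma 4.1. The cycle $D$ has dimension $r-1$ and codimension $\kappa+1$, so the inductive hypothesis gives
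\begin{align*}
e(Z)\le e(D)&\le C\big(\eta\,\delta^{1/\kappa}+c(\delta)\big)\big(\delta^{(\kappa+1)/\kappa}\big)^{(r-1)/(\kappa+1)}+c(\delta)\\
&\le C\eta\,\delta^{r/\kappa}+c(\delta).
\end{align*}
This proves \eqref{ind}.

Now let $P$ be as in the theorem, and let $N$ be any positive integer with $N\le\ord_zP(z,\xi)$. Then $P\in\mathfrak a$, and $P$ has size $(h,d)$ on $\mathbb X$. Its divisor has $\delta(D(P))=d$ and $\eta(D(P))=h$. By Lemma 2.2 and by \eqref{ind} with $r=n$,
\[
N=e(\mathbb X)\le e(D(P))\le Cd^nh+c(d).
\]
The right side does not depend on $N$. Hence $\ord_zP(z,\xi)$ is finite and obeys the same bound. \qed

\section{Proof of Theorem 1.1}

We return to the notation of Section 3. Let $\chi_i$ be the character attached to $E_i$. Let $\mathcal M_i$ be the $\Z_p$-module generated by the series $u(y)$, where $y$ runs through the period and the chosen parameters of $E_i$. By Lemma 3.1, $\mathcal M_i$ is stable under $G_K$, and each composition factor of $\mathcal M_i\otimes\mathbb Q_p$ is $\chi_i$ or $\chi_i^2$. Since $G_K\cap G$ has finite index in $G$, hypothesis (A) follows.

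To verify (B) we use two known theorems. The first is Igusa's \cite{ig}, \cite[\S12.6]{km}: as $j(E_i)$ is nonconstant, $\chi_i(G_K\cap G)$ is open in $\Z_p^\times$. The second is the isogeny theorem of Zarhin and Mori (see \cite[Chapter XII]{mb}). It implies that two elliptic curves over a global function field are isogenous if their Frobenius traces agree at all but finitely many places.

We first show that $\chi_i^a\ne\chi_j^b$ for $i\ne j$ and $a,b\in\{1,2\}$. At all but finitely many places $w$, the value $\chi_i(\mathrm{Frob}_w)$ is the unit root $\alpha_i$ of Frobenius on the reduction of $E_i$. It is an algebraic integer of complex absolute value $(\mathrm Nw)^{1/2}$. So $\chi_i^a=\chi_j^b$ forces $a=b$, and then $\chi_i=\chi_j$ over an extension of $K$ of degree at most $2$. Over that extension the traces $\alpha_i+\mathrm Nw/\alpha_i$ and $\alpha_j+\mathrm Nw/\alpha_j$ agree. Hence $E_i$ and $E_j$ are isogenous, contrary to hypothesis.

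The spaces $\mathcal M_i\otimes\mathbb Q_p$ therefore have no composition factor in common, and the sum of the $\mathcal M_i$ is direct.

Now suppose that $u^\lambda$ has finitely many conjugates under $G$. Then it is fixed by an open subgroup of $G_K\cap G$. By Igusa's theorem, no $\chi_i$ or $\chi_i^2$ is trivial on this subgroup, so $u^\lambda=1$. Write $\xi^\lambda=y_1\cdots y_s$, where $y_i$ collects the factors belonging to $E_i$. Since the sum is direct, $u(y_i)=1$ for each $i$. This means that $y_i$ is constant, hence a root of unity. The chosen points of $E_i$ are independent, so the exponents of their parameters in $y_i$ vanish. The period has positive order, so its exponent vanishes too. Thus $\lambda=0$, and (B) holds.

It remains to pass from $k[z]$ to $K$. Let $P$ be as in Theorem 1.1, let $\ell=[K:\F_p(z)]$, and let $\widetilde P$ be the product of the $\ell$ conjugates $P'$ of $P$ over $\F_p(z)$. Extend $\ord_v$ to the separable closure of $k((z))$. Every conjugate satisfies $\ord_vP'(\xi)-\ord_v(P')\ge-Cd$. By Gauss's lemma,
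\[
\ord_vP(\xi)-\ord_v(P)\le\ord_v\widetilde P(\xi)-\ord_v(\widetilde P)+Cd .
\]
Gauss's lemma also shows that the height of $\widetilde P$ over $\F_p(z)$ is $h(P)$. Scale $\widetilde P$ so that its coefficients are coprime polynomials in $z$. Then $\ord_v(\widetilde P)=0$, $\deg_z\widetilde P=h(P)$ and $\deg_X\widetilde P\le\ell d$. Theorem 1.2 applied to $\widetilde P$ gives \eqref{main}. \qed

\section{Conclusion}

The term $c(d)$ has no effect on the exponents $w_d$, and we have not estimated it. Doing so would require bounds for the ramification in $K_\infty$ and for the poles of the coefficients of the $u_i$.

\begin{question}
Does Theorem 1.1 hold with $c(d)=O(d^n)$?
\end{question}

Theorem 1.1 determines $w_d$ only up to a bounded factor. Roth's theorem fails in characteristic $p$, so the exact value is unclear even when $n=d=1$.

\begin{question}
Does the Tate period, viewed as an element of $\F_p((1/j))$, have irrationality exponent $2$?
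\end{question}

The descent in Section 3 makes sense for abelian varieties with split toric reduction. Our verification of (B), however, uses the fact that the monodromy is given by characters.

\begin{question}
For which families of entries of the period matrix of such an abelian variety does hypothesis (B) hold?
\end{question}

\end{document}
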